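\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}

\title{Stability of Taylor--Hood elements on meshes with hanging nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove that the Taylor--Hood pair $\Q_k$--$\Q_{k-1}$, $k\geq 2$, is
  inf-sup stable on adaptively refined quadtree and octree meshes with hanging
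  nodes.  Cells may be refined one at a time, the degree may vary from cell to
  cell, and the pressure may be enriched with piecewise constants.  The
  constant depends on the refinement only through level differences inside
  families of siblings, so it is uniform over all 2:1 balanced meshes.  In two
  dimensions, with a single degree, it is uniform over all quadtrees.
\end{abstract}

\section{Introduction}

\subsection{The Stokes equations}

Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a bounded connected
Lipschitz domain.  The Stokes problem is to find
$(u,p)\in H^1_0(\Omega)^d\times L^2_0(\Omega)$ such that
\begin{equation}\label{eq:stokes}
  (\nabla u,\nabla v)-b(v,p)+b(u,q)=\langle f,v\rangle,
  \qquad (v,q)\in H^1_0(\Omega)^d\times L^2_0(\Omega),
\end{equation}
where $b(v,q):=(\div v,q)$ and $L^2_0$ consists of the functions with mean
zero.  We write $\|\cdot\|_{0,S}$ for the $L^2(S)$ norm, $|\cdot|_{1,S}$ for
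the $H^1(S)$ seminorm, and $\bar q_S$ for the mean of $q$ over $S$.  For a
space $X$ of velocities we set
\[
  \|q\|_{X^*}:=\sup_{0\neq v\in X}\frac{b(v,q)}{|v|_1}.
\]
Problem \eqref{eq:stokes} is well posed because of the following classical
result \cite[Chapter~I, Corollary~2.4]{GR}.

\begin{prop}\label{prop:cont}
  Every $q\in L^2_0(\Omega)$ is the divergence of some $u\in H^1_0(\Omega)^d$
  with $|u|_1\leq C(\Omega)\|q\|_0$.\qed
\end{prop}

A discretization $V_h\times Q_h$ is stable if
$\|q\|_{V_h^*}\geq\gamma\|q\|_0$ on $Q_h\cap L^2_0$, with $\gamma>0$
independent of the mesh.  Let $\Q_k$ denote the polynomials of degree at most
$k$ in each variable.  The Taylor--Hood pair uses continuous $\Q_k$ velocities
and continuous $\Q_{k-1}$ pressures.  It is known to be stable on conforming
meshes of quadrilaterals and of parallelepipeds \cite{BP,Stenberg90,Zulehner}.

\subsection{Meshes with hanging nodes}

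Adaptive codes usually refine quadrilaterals and hexahedra by bisection and
accept the resulting hanging nodes \cite{BWG}.  Taylor--Hood elements are
routinely used on such meshes, for example in mantle convection \cite{KHB}.
The stability theory covers discontinuous pressures \cite{HS,Schieweck}, and
hierarchical splines under additional assumptions on the mesh \cite{BJ}.  We
know of no proof for the Taylor--Hood pair under cell-by-cell refinement, even
for $k=2$ with neighboring cells at most one level apart.

A \emph{tree} is obtained from $\hat R=(0,1)^d$ by finitely many steps, at
least one, each of which replaces a cube $P$ by the set $\ch(P)$ of its $2^d$
congruent children.  We denote the final cubes, or \emph{cells}, by $\T$, the
refined cubes by $\I$, and the side length of a cube $S$ by $h_S$.  Children of
the same cube are \emph{siblings}.  When $d=2$, the words face and edge both
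mean a side.

The \emph{index} of $\T$ is the least $m\geq0$ with the following property: if
a cell $K$ shares a face $F$ with a sibling $S$, then every cell in $S$ with a
face in $F$ has side length at least $2^{-m}h_K$.  The usual 2:1 balance
across faces gives $m\leq1$.  The index ignores level differences between
families.  For instance, any tree acquires index $0$ after one uniform
refinement.

A mesh of $\Omega$ consists of a conforming mesh $\mathcal{R}$ of
\emph{roots} $R=\Phi_R(\hat R)$, of diameter $h_R$, and a tree $\T_R$ for each
root.  The maps $\Phi_R$ are Lipschitz, and they parametrize common faces and
edges in the same way up to symmetries of the cube.  Different trees need not
be related.  We assume that there are matrices $A_R$ with $\det A_R>0$ and
\begin{equation}\label{eq:roots}
  |A_R|\leq\kappa h_R,\qquad |A_R^{-1}|\leq\kappa h_R^{-1},\qquad
  |A_R^{-1}D\Phi_R-I|\leq\varepsilon\quad\text{a.e.\ in }\hat R.
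\end{equation}
Affine roots have $\varepsilon=0$.  A fixed coarse mesh whose maps are $C^1$
diffeomorphisms of the closed cube, such as a mesh of general trilinear
hexahedra or of a spherical shell, satisfies \eqref{eq:roots} with any
prescribed $\varepsilon>0$ after a fixed number of uniform refinements.  This
follows from the uniform continuity of the Jacobians.

\subsection{The finite element and the method of proof}

Given a degree $k_K\geq2$ for each cell, we define
\[
  \begin{aligned}
    V_h&:=\{v\in H^1_0(\Omega)^d:\ v\circ\Phi_R|_K\in\Q_{k_K}^d,\
      K\in\T_R,\ R\in\mathcal{R}\},\\
    Q_h&:=\{q\in C^0(\overline\Omega):\ q\circ\Phi_R|_K\in\Q_{k_K-1},\
      K\in\T_R,\ R\in\mathcal{R}\}.
  \end{aligned}
\]
Continuity imposes the usual constraints at hanging nodes.  We let $Q_h^+$ be
the sum of $Q_h$ and the cellwise constants.  We prove stability for
$V_h\times Q_h^+$, which implies it for $V_h\times Q_h$.

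Our starting point is the macroelement lemma of Isaac \cite[Lemma~2.1]{Isaac}
for weakly symmetric elasticity.  His multiplier is only tangentially
continuous, yet its derivative along an edge, multiplied by the edge bubble and
the edge tangent, yields a conforming test function.  Pairing the two gives a
sum of squares.  The device descends from the analysis of simplicial
Taylor--Hood elements \cite{BP,Boffi}, and it is also used in
\cite{MSW,DST,HLTZ}.

Hanging nodes obstruct it in two ways.  First, the bubble of a coarse edge
cannot be multiplied by a derivative of the pressure on the finer cells next to
it without losing continuity.  Second, a refined sibling may contain an
arbitrarily deep tree, so families do not form a finite set of macroelements.
We remove both obstructions by using the hanging node constraint itself.  The
trace of a coarse pressure is one polynomial, so if it is constant next to one
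small block of fine cells, it is constant on the whole coarse face.  Isaac's
test function can then be extended by zero into the refined sibling.

This controls the pressure up to its cell means.  The means are controlled by a
contraction along the tree, which holds for every tree.  We carry out both
steps in Section~\ref{sec:proof}.  In Section~\ref{sec:plane} we remove the
dependence on the index in two dimensions.

\section{Stability and convergence}\label{sec:proof}

\begin{thm}[$b$ is stable on $V_h\times Q_h^+$]\label{thm:main}
  Let $m\geq0$ and $\bar k\geq2$.  There exists
  $\varepsilon_0(m,\bar k)\in(0,\frac12]$ with the following property.  If
  \eqref{eq:roots} holds with $\varepsilon\leq\varepsilon_0$, every tree has
  index at most $m$, and $2\leq k_K\leq\bar k$ for every cell, then
  \[
    \|q\|_{V_h^*}\geq\gamma\|q\|_0,\qquad q\in Q_h^+\cap L^2_0(\Omega),
  \]
  where $\gamma>0$ depends only on $\Omega$, $\kappa$, $m$, and $\bar k$.
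\end{thm}

Until the proof of Theorem~\ref{thm:main} we work on a single tree $\T$.  We
write $V$ and $Q^+$ for the spaces $V_h$ and $Q_h^+$ with $\Omega=\hat R$ and
the identity map, and we set
\[
  \osc(q)^2:=\sum_{K\in\T}\|q-\bar q_K\|_{0,K}^2 .
\]

For a set of cells $\M\subseteq\T$, let $V(\M)$ consist of the functions in $V$
that vanish outside $\M$.  Let $Z(\M)$ consist of the functions on $\M$ that
belong to $\Q_{k_K-1}$ on each cell $K$ and whose tangential derivatives agree
on every $(d-1)$-dimensional intersection of two cells of $\M$.  Functions in
$Q^+$ restrict to $Z(\M)$.

Suppose that $v\in V(\M)$ equals $w_K\,\partial_iq\,e_i$ on each $K\in\M$,
where $w_K$ is a polynomial that vanishes on the two faces of $K$ normal to the
unit vector $e_i$.  Integration by parts on each cell produces no boundary
terms, so
\begin{equation}\label{eq:squares}
  b(v,q)=-\sum_{K\in\M}\int_K w_K\,|\partial_iq|^2\,dx.
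\end{equation}

On a cube $K=\prod_j(a_j,b_j)$ let $\beta_j:=(x_j-a_j)(b_j-x_j)$.  If $E$ is an
edge of $K$ parallel to $e_i$, its bubble is
$\phi_E:=\beta_i\prod_{j\neq i}\lambda_j$.  Here $\lambda_j$ is linear in
$x_j$, equal to $1$ on $E$, and equal to $0$ at the other end of $(a_j,b_j)$.
The bubble is positive in $K$ and vanishes on the faces that do not contain
$E$.

\begin{lem}\label{lem:edge}
  Let $E$, parallel to $e_i$, be a common edge of $2^{d-1}$ congruent cubes of
  the tree, and let $\mathcal{E}$ be the set of those that are cells.  Let
  $q\in Z(\mathcal{E})$ satisfy $\|q\|_{V(\mathcal{E})^*}=0$.  Suppose that
  $\partial_iq|_K=0$ on every face that a cell $K\in\mathcal{E}$ shares with a
  refined cube around $E$.  Then $\partial_iq=0$ on every cell of
  $\mathcal{E}$.
\end{lem}

\begin{proof}
  (Cf.\ Isaac \cite[Lemma~2.1]{Isaac}.)
  Let $v:=\phi_E\,\partial_iq\,e_i$ on $\mathcal{E}$ and $v:=0$ elsewhere.  On
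  $K$ the derivative $\partial_iq$ has degree at most $k_K-2$ in $x_i$ and
  $k_K-1$ in the other variables, so $v|_K\in\Q_{k_K}^d$.

  A face that contains $E$ is parallel to $e_i$.  If it separates two cells of
  $\mathcal{E}$, then both $\phi_E$ and $\partial_iq$ are continuous across it.
  Otherwise $v$ vanishes on it by hypothesis.  On the remaining faces
  $\phi_E=0$.  Hence $v\in V(\mathcal{E})$, and \eqref{eq:squares} gives the
  result.
\end{proof}

We call a set of $2^{d-1}$ congruent cells around a common edge a \emph{block}.

\begin{lem}\label{lem:block}
  If $\mathcal{B}$ is a block, $q\in Z(\mathcal{B})$, and
  $\|q\|_{V(\mathcal{B})^*}=0$, then $q$ is constant on each cell of
  $\mathcal{B}$.
\end{lem}

\begin{proof}
  We may assume that the common edge is parallel to $e_d$.  By
  Lemma~\ref{lem:edge}, $\partial_dq=0$.  For $i<d$ define, on each cell of the
  block,
  \[
    v:=\beta_i\,\beta_d\prod_{j\neq i,d}\lambda_j\ \partial_iq\ e_i .
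  \]
  Since $\partial_iq$ does not depend on $x_d$, we have $v|_K\in\Q_{k_K}^d$.
  The function $v$ vanishes on all faces, except, when $d=3$, the faces inside
  the block that are parallel to $e_i$.  It is continuous across those.  Thus
  $v\in V(\mathcal{B})$, and \eqref{eq:squares} gives $\partial_iq=0$.
\end{proof}

We now build a macroelement for each $P\in\I$ that has a cell among its
children.  Let $F$ be a face shared by a cell $K\in\ch(P)$ and a refined
sibling $S$.  Choose a smallest cell in $S$ with a face in $F$.  Its parent is
contained in $S$, and $2^{d-1}$ children of that parent have a face in $F$.  By
minimality these children are all cells, so they form a block $\mathcal{B}_F$.
Let $\M_P$ be the union of $\ch(P)\cap\T$ and the blocks $\mathcal{B}_F$, one
for each such face.

\begin{lem}\label{lem:macro}
  If $q\in Z(\M_P)$ and $\|q\|_{V(\M_P)^*}=0$, then $q$ is constant on each
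  cell in $\ch(P)$.
\end{lem}

\begin{proof}
  Let $K$ and $F$ be as above.  By Lemma~\ref{lem:block}, $q$ is constant on
  each cell of $\mathcal{B}_F$.  The tangential derivatives of $q|_K$ therefore
  vanish on a relatively open subset of $F$.  They are polynomials, so they
  vanish on all of $F$.

  It follows that Lemma~\ref{lem:edge} applies to each edge that joins the
  center of $P$ to the center of a face of $P$.  Every child of $P$ has $d$
  such edges, one in each coordinate direction.
\end{proof}

\begin{prop}\label{prop:osc}
  If $\T$ has index at most $m$ and $k_K\leq\bar k$ for every cell, then
  $\osc(q)\leq C(m,\bar k)\|q\|_{V^*}$ for all $q\in Q^+$.
\end{prop}

\begin{proof}
  (Cf.\ Stenberg \cite{Stenberg84,Stenberg90}.)
  Let $\zeta_P:=\|q\|_{V(\M_P)^*}$.  We claim that
  \begin{equation}\label{eq:local}
    \sum_{K\in\ch(P)\cap\T}\|q-\bar q_K\|_{0,K}^2\leq C\zeta_P^2 .
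  \end{equation}
  Both sides are squares of seminorms on the finite dimensional space
  $Z(\M_P)$.  By Lemma~\ref{lem:macro} the left side vanishes whenever the
  right side does, so \eqref{eq:local} holds with some constant.  Both sides
  scale in the same way under dilation.  The cells of $\M_P$ are dyadic
  subcubes of $P$ of side at least $2^{-m-1}h_P$, so up to translation and
  dilation there are finitely many macroelements and assignments of degrees.
  Hence $C=C(m,\bar k)$.

  Choose $v_P\in V(\M_P)$ with $|v_P|_1=\zeta_P$ and $b(v_P,q)=\zeta_P^2$, and
  let $v:=\sum_Pv_P$.  A cell belongs to at most $m+1$ macroelements, so
  \[
    \sum_P\zeta_P^2=b(v,q)
    \leq\|q\|_{V^*}\Big((m+1)\sum_P\zeta_P^2\Big)^{1/2}.
  \]
  Summing \eqref{eq:local} over $P$ completes the proof.
\end{proof}

It remains to control the cell means.  The usual argument \cite{Verfurth} needs
a local quasi-interpolant onto $V$, which is not readily available when
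constraints on hanging nodes form long chains.  We use the tree instead.  For
$P\in\I$ and an integer $2\leq k\leq\min_Kk_K$, let
\[
  V_P^k:=\{v\in H^1_0(P)^d:\ v|_S\in\Q_k^d,\ S\in\ch(P)\},\qquad
  \eta_P:=\|q\|_{(V_P^k)^*}.
\]
Extended by zero, $V_P^k$ is a subspace of $V$.

\begin{lem}\label{lem:bessel}
  For every tree and every $q\in L^2(\hat R)$,
  $\sum_{P\in\I}\eta_P^2\leq C(k)\|q\|_{V^*}^2$.
\end{lem}

\begin{proof}
  (Cf.\ the strengthened Cauchy--Schwarz inequality of \cite{Yserentant}.)
  Choose $v_P\in V_P^k$ with $|v_P|_1=\eta_P$ and $b(v_P,q)=\eta_P^2$.  Let
  $P'\in\I$ be a descendant of $P$ with $h_{P'}=2^{-j}h_P$, $j\geq1$.  Then
  $P'$ lies in one child of $P$, where $v_P$ is a polynomial.  By an inverse
  estimate, $\nabla v_P$ varies over $P'$ by at most
  $C2^{-j}h_P^{-d/2}\eta_P$.  Since $\nabla v_{P'}$ has mean zero on $P'$,
  \[
    |(\nabla v_P,\nabla v_{P'})|\leq C2^{-j}2^{-jd/2}\eta_P\eta_{P'}.
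  \]
  A cube has at most $2^{jd}$ descendants and at most one ancestor at distance
  $j$.  By the Cauchy--Schwarz inequality, the sum over all pairs at distance
  $j$ is at most $C2^{-j}\sum_P\eta_P^2$.  Cubes that are not nested are
  disjoint.  Hence $v:=\sum_Pv_P$ satisfies $|v|_1^2\leq C\sum_P\eta_P^2$,
  while $b(v,q)=\sum_P\eta_P^2$.
\end{proof}

Let $Y_S:=\Q_2\cap L^2_0(S)$.  The next lemma passes a polynomial from a cube
to its children, modulo a divergence, with a loss of norm.

\begin{lem}\label{lem:contract}
  There are absolute constants $\rho<1$ and $C$ such that for every $f\in Y_P$
  there is $v\in V_P^2$ with $|v|_1\leq C\|f\|_{0,P}$ for which
  $r:=f-\div v$ satisfies
  \[
    r|_S\in Y_S,\quad S\in\ch(P),\qquad\qquad
    \|r\|_{0,P}\leq\rho\|f\|_{0,P}.
  \]
\end{lem}

\begin{proof}
  By scaling we take $P=(-1,1)^d$.  Let $W$ be the space of continuous
  functions on $[-1,1]$ that vanish at $\pm1$ and are quadratic on each half.
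  The components of $V_P^2$ are then $W^{\otimes d}$.  Let $L_j$ be the
  Legendre polynomials and $t:=2|y|-1$, so that
  \begin{equation}\label{eq:twoscale}
    y=\tfrac12\sign(y)(1+t),\qquad L_2(y)=\tfrac34t+\tfrac14L_2(t).
  \end{equation}
  Define a linear map $J$ from the quadratic polynomials into $W$ by
  \[
    J1:=1+\tfrac14t-\tfrac54L_2(t),\qquad
    Jy:=\tfrac12\sign(y)\big(1-L_2(t)\big),\qquad
    JL_2:=\tfrac1{10}\big(t-L_2(t)\big).
  \]
  By \eqref{eq:twoscale}, $J$ preserves parity and the mean over each half
  interval.  Let $\langle\cdot,\cdot\rangle$ denote the mean of a product.  In
  the basis $1,y,L_2$, the forms $\langle g,Jg'\rangle$ and
  $\langle Jg,Jg'\rangle$ have the matrices
  \[
    G_1=\begin{bmatrix}1&0&0\\0&\frac14&0\\0&0&\frac1{50}\end{bmatrix},
    \qquad
    G_2=\begin{bmatrix}\frac43&0&\frac1{30}\\0&\frac3{10}&0\\
      \frac1{30}&0&\frac2{375}\end{bmatrix}.
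  \]
  The matrix $\frac75G_1-G_2$ has diagonal
  $(\frac1{15},\frac1{20},\frac{17}{750})$, and
  $\frac1{15}\cdot\frac{17}{750}>\frac1{900}$.  So $0\leq G_2\leq\frac75G_1$,
  and therefore $G_2\otimes G_2\leq\frac{49}{25}G_1\otimes G_1$.  For
  $0\neq g\in\Q_2$ in $d-1\leq2$ variables and
  $\tilde g:=J^{\otimes(d-1)}g$, it follows that
  \begin{equation}\label{eq:strict}
    \langle g-\tilde g,g-\tilde g\rangle
    \leq\langle g,g\rangle-\tfrac1{25}\langle g,\tilde g\rangle
    <\langle g,g\rangle .
  \end{equation}

  Split $L^2(P)$ into the $2^d$ orthogonal classes of functions with a given
  parity in each variable.  On each class of $Y_P$ we construct a linear map
  $f\mapsto v$ such that $r$ is in the same class, has mean zero on each child,
  and satisfies $\|r\|_0<\|f\|_0$ for $f\neq0$.  Compactness and orthogonality
  then prove the lemma.

  Suppose that the class is odd in some variable, say $x_1$.  Then
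  $f=x_1g(x_2,\dots,x_d)$, and we take
  $v:=\frac12(x_1^2-1)\,\tilde g\,e_1$.  The residual $r=x_1(g-\tilde g)$ has
  the required properties by \eqref{eq:strict} and the properties of $J$.

  Suppose that the class is even in every variable.  Let $\div v$ be the
  orthogonal projection of $f$ onto $\div V_P^2$.  That space is invariant
  under reflections, so $r$ is even.  It has mean zero on $P$, and hence on
  each child.  If $f\neq0$, then some $\partial_if\neq0$, and
  $w:=(J^{\otimes d}\partial_if)e_i\in V_P^2$ gives $b(w,f)<0$ because $G_1$ is
  positive definite.  The projection is thus nonzero, and $\|r\|_0<\|f\|_0$.
\end{proof}

We will sum recursions along the tree as follows.  If nonnegative numbers $x_P$
and $\delta_P$, $P\in\I$, and a number $0\leq\rho<1$ satisfy
\begin{equation}\label{eq:sum}
  x_P\leq\rho\Big(\sum_{S\in\ch(P)\cap\I}x_S^2\Big)^{1/2}+\delta_P,
  \qquad\text{then}\qquad
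  \sum_{P\in\I}x_P^2\leq\frac1{(1-\rho)^2}\sum_{P\in\I}\delta_P^2 .
\end{equation}
This is the triangle inequality in $\ell^2(\I)$, since a cube has at most one
parent.  We also abbreviate
$|x|_{\ch(P)}:=(\sum_{S\in\ch(P)}x_S^2)^{1/2}$.

\begin{prop}\label{prop:means}
  There is an absolute constant $C$ such that, for every tree and every
  $q\in L^2(\hat R)$,
  \[
    \|q-\bar q_{\hat R}\|_0\leq C\big(\|q\|_{V^*}+\osc(q)\big).
  \]
\end{prop}

\begin{proof}
  Take $k=2$ in the definition of $\eta_P$.  For $S\in\T\cup\I$ let $y_S$ be
  the norm of the $L^2(S)$ projection of $q$ onto $Y_S$.  In the notation of
  Lemma~\ref{lem:contract}, $(f,q)=b(v,q)+\sum_{S\in\ch(P)}(r,q)_S$, so
  \[
    y_P\leq\rho\,|y|_{\ch(P)}+C\eta_P .
  \]
  On a cell, $y_K\leq\|q-\bar q_K\|_{0,K}$.  By \eqref{eq:sum} and
  Lemma~\ref{lem:bessel},
  \begin{equation}\label{eq:ysum}
    \sum_{S\in\T\cup\I}y_S^2\leq C\big(\|q\|_{V^*}^2+\osc(q)^2\big).
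  \end{equation}

  Let $H_P$ equal $\bar q_S-\bar q_P$ on each $S\in\ch(P)$, and $0$ outside
  $P$.  Let $f\in\Q_1$ interpolate $H_P$ at the centers of the children.  Then
  $f\in Y_P$, $(f-H_P)|_S\in Y_S$, and $\|f\|_{0,P}\leq C\|H_P\|_0$.  Therefore
  \[
    \|H_P\|_0^2=(f,q)_P-\sum_{S\in\ch(P)}(f-H_P,q)_S
    \leq C\|H_P\|_0\big(y_P+|y|_{\ch(P)}\big).
  \]
  The result follows from \eqref{eq:ysum} and the orthogonal decomposition
  $\|q-\bar q_{\hat R}\|_0^2=\sum_{P\in\I}\|H_P\|_0^2+\osc(q)^2$.
\end{proof}

We can now assemble the trees.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  (Cf.\ Boland and Nicolaides \cite{BN}.)
  Let $q\in Q_h^+\cap L^2_0(\Omega)$, and let $q_0$ equal $\bar q_R$ on each
  root $R$.

  Fix a root, and let $\hat q$ be $q\circ\Phi_R$ minus its mean over $\hat R$.
  By Propositions~\ref{prop:osc} and~\ref{prop:means}, there is a velocity $w$
  on the tree $\T_R$, vanishing on $\partial\hat R$, with
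  $|w|_1=\|\hat q\|_0$ and $(\div w,\hat q)\geq\gamma_0\|\hat q\|_0^2$.  Here
  $\gamma_0>0$ depends only on $m$ and $\bar k$.  Define $v_R\in V_h$ by
  $v_R\circ\Phi_R=A_Rw$ on $R$ and $v_R=0$ elsewhere.  With
  $B:=A_R^{-1}D\Phi_R$, a change of variables gives
  \[
    b(v_R,q)=\det A_R\int_{\hat R}\hat q\,
    \operatorname{tr}(Dw\,\operatorname{adj}B)\,d\hat x
    \geq\det A_R\,(\gamma_0-C_0\varepsilon)\|\hat q\|_0^2 ,
  \]
  where $C_0$ is absolute.  We require $C_0\varepsilon_0\leq\gamma_0/2$.  By
  \eqref{eq:roots}, $\det A_R\geq(h_R/\kappa)^d$, and both $|v_R|_1$ and
  $\|q-q_0\|_{0,R}$ are at most $Ch_R^{d/2}\|\hat q\|_0$.  The functions $v_R$
  have disjoint supports, so testing with their sum gives
  \begin{equation}\label{eq:within}
    \|q-q_0\|_0\leq C\|q\|_{V_h^*}.
  \end{equation}

  Next let $u$ be given by Proposition~\ref{prop:cont} for $q_0$.  The root
  mesh is conforming and shape regular.  Averaging at its interior vertices, as
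  in \cite{Clement}, gives a continuous mapped $\Q_1$ function $Iu$ on
  $\mathcal{R}$ that vanishes on $\partial\Omega$ and satisfies
  \[
    h_R^{-1}\|u-Iu\|_{0,R}+|Iu|_{1,R}\leq C|u|_{1,\omega_R},
  \]
  where $\omega_R$ is the union of the roots that touch $R$.

  For an interior face $F$ of a root $R$, let $\phi_F$ be the mapped $\Q_2$
  face bubble on the two adjacent roots, and let $n$ be the normal pointing out
  of $R$.  Set
  \[
    \nu_F:=\int_F\phi_F\,n\,ds=\int_R\nabla\phi_F\,dx
    =\operatorname{cof}A_R\int_{\hat R}\operatorname{cof}B\,
    \nabla(\phi_F\circ\Phi_R)\,d\hat x .
  \]
  For $B=I$ the last integral is a fixed nonzero multiple of a unit vector.  So
  $|\nu_F|\geq c(\kappa)h_R^{d-1}$ once $\varepsilon_0$ is smaller than an
  absolute constant.  The function
  \[
    u_h:=Iu+\sum_F\phi_F\,\frac{\nu_F}{|\nu_F|^2}\int_F(u-Iu)\cdot n\,ds
  \]
  belongs to $V_h$ and has the same flux as $u$ through each face of
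  $\mathcal{R}$.  The scaled trace inequality gives $|u_h|_1\leq C|u|_1$.
  Hence
  \[
    \|q_0\|_0^2=b(u_h,q)-b(u_h,q-q_0)
    \leq C\|q_0\|_0\big(\|q\|_{V_h^*}+\|q-q_0\|_0\big).
  \]
  Together with \eqref{eq:within}, this proves the theorem.
\end{proof}

Brezzi's theory \cite{Brezzi} now gives the error estimate.

\begin{thm}\label{thm:conv}
  Under the assumptions of Theorem~\ref{thm:main}, let $M_h$ be
  $Q_h\cap L^2_0$ or $Q_h^+\cap L^2_0$.  The Galerkin approximation of
  \eqref{eq:stokes} in $V_h\times M_h$ has a unique solution $(u_h,p_h)$, and
  \[
    |u-u_h|_1+\|p-p_h\|_0\leq C(\Omega,\kappa,m,\bar k)
    \inf_{(v,q)\in V_h\times M_h}\big(|u-v|_1+\|p-q\|_0\big).
  \]
  With the enriched pressure, $\div u_h$ has mean zero on every cell.\qed
\end{thm}

\section{Arbitrary quadtrees}\label{sec:plane}

In this section $d=2$ and all cells have the same degree $k\geq2$.  We define
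$\eta_P$ with this $k$, and $C$ depends only on $k$.

\begin{thm}\label{thm:plane}
  Under these assumptions, Theorems~\ref{thm:main} and~\ref{thm:conv} hold for
  all trees, with $\varepsilon_0$ and the constants independent of the index.
\end{thm}

The index entered only through Proposition~\ref{prop:osc}.  By
Lemma~\ref{lem:bessel} it therefore suffices to prove, on one tree, that
\begin{equation}\label{eq:goal}
  \osc(q)^2\leq C\sum_{P\in\I}\eta_P^2,\qquad q\in Q^+.
\end{equation}
If all children of $P$ are cells, then $\M_P=\ch(P)$, and \eqref{eq:local}
already gives
\begin{equation}\label{eq:four}
  \|q-\bar q_K\|_{0,K}\leq C\eta_P,\qquad K\in\ch(P).
\end{equation}
For the other cells we first isolate a single mode, familiar from spectral
methods \cite{BM}.  Let $\pi:=L_k'$.

\begin{lem}\label{lem:mode}
  Let $K\in\ch(P)$ be a cell, with coordinates $(x,y)\in(-1,1)^2$.  Then
  $q|_K=c+\alpha\,\pi(x)\pi(y)+q_1$ for constants $c$ and $\alpha$, with
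  $\|q_1\|_{0,K}\leq C\eta_P$.
\end{lem}

\begin{proof}
  The bubbles $(1-x^2)(1-y^2)\Q_{k-2}^2$ on $K$ belong to $V_P^k$.  By finite
  dimensionality and scaling, it suffices to show that any $q\in\Q_{k-1}$
  orthogonal to their divergences has the stated form with $q_1=0$.

  For the weight $1-y^2$, the polynomial $\pi$ spans the polynomials of degree
  at most $k-1$ that are orthogonal to those of degree at most $k-2$.  So
  $\pi(y)$ divides $\partial_xq$, and likewise $\pi(x)$ divides $\partial_yq$.
  The first fact gives
  $q=(\alpha\pi(x)+a_0(x))\pi(y)+a_1(y)$ with $\deg a_0\leq k-2$.  The second
  gives $a_0(x)\pi'(y)+a_1'(y)=0$.  Hence $a_0$ is constant, and so is
  $a_0\pi+a_1$.
\end{proof}

We will show that the amplitude of this mode is tied to a moment of $q$ on a
refined sibling, and that these moments contract along the tree.  For $k\geq3$
we use a description of the divergence by conditions at vertices, in the manner
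of Scott and Vogelius \cite{SV}.

\begin{lem}\label{lem:range}
  Let $f\in L^2_0(P)$ belong to $\Q_2$ on each child of $P$.  Suppose that $f$
  vanishes at the corners of $P$, that it is continuous at the midpoints of the
  sides of $P$, and that the alternating sum of its four values at the center
  is zero.  Then $f\in\div V_P^3$.
\end{lem}

\begin{proof}
  Take $P=(-1,1)^2$.  Let $X$ be the space of functions on $(-1,1)$ that are
  quadratic on each half, and let $X_0\subset X$ be those with mean zero.  The
  space $W$ from Lemma~\ref{lem:contract} is the common kernel in $X$ of three
  functionals: the values at $\pm1$ and the jump at $0$.  The hypotheses say
  that their nine tensor products annihilate $f$.  Thus
  $f\in X\otimes W+W\otimes X$.

  If $w_0\in W$ has nonzero mean, this sum equals
  $X_0\otimes W+W\otimes X_0+\mathbb{R}\,w_0\otimes w_0$.  The last component
  is absent because $f$ has mean zero.  Integrating the factors in $X_0$ from
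  $-1$ gives the two components of the velocity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane} for $k\geq3$]
  For a square $S$ with a corner $a$, let $\theta_{S,a}\in Y_S$ be the bilinear
  nodal function of $a$ minus the multiple of the biquadratic bubble that makes
  its mean zero.  Extend it by zero, and set
  \[
    \mu_S(a):=(q,\theta_{S,a}),\qquad
    z_S^2:=h_S^{-2}\sum_a\mu_S(a)^2 .
  \]
  Let $o$ be the center of $P\in\I$, and let $a_S$ be the corner that a child
  $S$ shares with $P$.  Lemma~\ref{lem:range} applies to
  $\theta_{P,a_S}-\theta_{S,a_S}$.  It also applies to
  $\theta_{S,o}+\theta_{S',o}$ when the children $S$ and $S'$ share a side.  By
  scaling, any two children satisfy
  \begin{equation}\label{eq:relations}
    |\mu_P(a_S)-\mu_S(a_S)|\leq Ch_P\eta_P,\qquad
    |\mu_S(o)|\leq|\mu_{S'}(o)|+Ch_P\eta_P .
  \end{equation}

  On a cell $K$, the modulus of $(\pi(x)\pi(y),\theta_{K,a})$ is the same for
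  all four corners, by symmetry.  It is nonzero.  Indeed, the $(k+1)$-point
  Gauss--Lobatto rule evaluates the integral exactly, $\pi$ vanishes at the
  interior nodes and not at $\pm1$, and so only the node $a$ contributes.
  Lemma~\ref{lem:mode} now gives, for a cell $K\in\ch(P)$,
  \begin{equation}\label{eq:leaf}
    |\mu_K(a_K)|\leq|\mu_K(o)|+Ch_P\eta_P,\qquad
    \|q-\bar q_K\|_{0,K}\leq C\big(h_K^{-1}|\mu_K(o)|+\eta_P\big).
  \end{equation}

  Suppose that $P$ has a refined child $S^*$.  By \eqref{eq:relations} and
  \eqref{eq:leaf}, up to an error $Ch_P\eta_P$, the number $|\mu_P(a_S)|$ is at
  most $|\mu_S(a_S)|$ if $S$ is refined, and at most $|\mu_{S^*}(o)|$ if $S$ is
  a cell.  At most three children are cells, and $h_P=2h_S$.  Therefore
  \[
    z_P\leq\frac{\sqrt3}{2}\Big(\sum_{S\in\ch(P)\cap\I}z_S^2\Big)^{1/2}
    +C\eta_P .
  \]
  If $P$ has no refined child, the same bound follows from \eqref{eq:four} and
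  \eqref{eq:relations}.  By \eqref{eq:sum},
  $\sum_{P\in\I}z_P^2\leq C\sum_{P\in\I}\eta_P^2$.

  Finally, each cell $K\in\ch(P)$ satisfies either \eqref{eq:four} or, by
  \eqref{eq:relations} and \eqref{eq:leaf},
  $\|q-\bar q_K\|_{0,K}\leq C(z_{S^*}+\eta_P)$.  This proves \eqref{eq:goal}.
\end{proof}

For $k=2$ the cubic velocities of Lemma~\ref{lem:range} are not available.  We
follow three groups of moments instead.

\begin{proof}[Proof of Theorem~\ref{thm:plane} for $k=2$]
  On a square $S$ with coordinates $(x,y)\in(-1,1)^2$, let $\ell_S$, $s_S$, and
  $g_S$ be the norms of the $L^2(S)$ projections of $q$ onto the spans of
  $\{x,y\}$, $\{L_2(x),L_2(y)\}$, and $\{xy\}$.  On a cell $K\in\ch(P)$ we have
  $s_K=0$ and $\|q-\bar q_K\|_{0,K}^2=\ell_K^2+g_K^2$.  Lemma~\ref{lem:mode}
  gives $\ell_K\leq C\eta_P$.

  On $P=(-1,1)^2$ put $t:=2|x|-1$, $t':=2|y|-1$, $\sigma:=\sign x$, and
  $\sigma':=\sign y$.  Up to sign, $t$ and $t'$ are the coordinates of each
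  child.  The space $\div V_P^2$ contains
  \[
    \sigma(1-t'),\qquad \sigma\sigma'\big(1-L_2(t')\big),\qquad
    t(1-t')\mathbf{1}_{\pm x>0},
  \]
  since each is the product of the derivative of a function in $W$ of $x$ with
  a function in $W$ of $y$.  It also contains the functions obtained by
  exchanging $x$ and $y$.  Writing $\equiv$ for equality modulo $\div V_P^2$,
  we obtain from \eqref{eq:twoscale}
  \[
    x\equiv\tfrac12\sigma(t+t'),\qquad
    L_2(x)=\tfrac34t+\tfrac14L_2(t),\qquad
    xy\equiv\tfrac14\sigma\sigma'\big(tt'+t+t'+L_2(t')\big),
  \]
  and symmetric formulas for $y$ and $L_2(y)$.  The representatives of $x$ and
  $y$ are orthogonal, and their norms are $2^{-1/2}\|x\|_0$.  It follows that
  \begin{equation}\label{eq:three}
    \begin{aligned}
      \ell_P&\leq2^{-1/2}|\ell|_{\ch(P)}+C\eta_P,\\
      s_P&\leq\tfrac14|s|_{\ch(P)}+C|\ell|_{\ch(P)},\\
      g_P&\leq\tfrac14|g|_{\ch(P)}
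        +C\big(|\ell|_{\ch(P)}+|s|_{\ch(P)}+\eta_P\big).
    \end{aligned}
  \end{equation}
  Applying \eqref{eq:sum} to the first two lines in turn shows that
  $\sum_{S\in\T\cup\I}(\ell_S^2+s_S^2)\leq C\sum_{P\in\I}\eta_P^2$.

  Pairing $q$ with $t(1-t')\mathbf{1}_{\pm x>0}$ and with the exchanged
  functions shows that any two children of $P$ satisfy
  $|g_S-g_{S'}|\leq C(|\ell|_{\ch(P)}+\eta_P)$.  If $P$ has a refined child we
  compare all four children with it, and otherwise we use \eqref{eq:four}.  In
  both cases
  \begin{equation}\label{eq:g}
    |g|_{\ch(P)}\leq2\Big(\sum_{S\in\ch(P)\cap\I}g_S^2\Big)^{1/2}
    +C\big(|\ell|_{\ch(P)}+\eta_P\big).
  \end{equation}
  The last line of \eqref{eq:three} is therefore of the form \eqref{eq:sum}
  with $\rho=\frac12$, and $\sum_{P\in\I}g_P^2\leq C\sum_{P\in\I}\eta_P^2$.  By
  \eqref{eq:g} the same bound holds for $\sum_{K\in\T}g_K^2$.  This proves
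  \eqref{eq:goal}.
\end{proof}

\section{Discussion}

Our results cover the 2:1 balanced quadtrees and octrees that are standard in
adaptive codes.  They also cover meshes with hanging nodes of arbitrary level,
such as those of \cite{ACK}: all of them in two dimensions with a single
degree, and those of bounded index otherwise.  We have not determined whether
the dependence on the index can be removed in three dimensions, and we have not
tracked the dependence on the degree.  We close with a comparison to related
results.

\begin{itemize}
  \item
    Stenberg \cite{Stenberg90} and Zulehner \cite{Zulehner} treat conforming
    meshes, using the exactness of Gauss--Lobatto quadrature.  They allow
    arbitrary shape regular convex quadrilaterals, and parallelepipeds in three
    dimensions.  We allow hanging nodes and variable degree.  Our roots must be
    nearly affine, which costs a fixed number of uniform refinements of a
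    distorted or curved coarse mesh.
  \item
    Heuveline and Schieweck \cite{HS} and Schieweck \cite{Schieweck} prove
    stability on meshes with hanging nodes for discontinuous pressures of total
    degree $k_K-1$, the latter uniformly in the degree.  For those pressures
    the test function $\prod_j\beta_j\,\nabla q$ controls $\osc(q)$ inside each
    cell.  Lemma~\ref{lem:mode} illustrates why interior bubbles do not suffice
    for Taylor--Hood pressures.  Since Proposition~\ref{prop:means} holds for
    every tree, our proof also gives the stability of the mapped version of
    their pair, for bounded degree, on all quadtrees and octrees regardless of
    the index.
  \item
    Bressan and J\"uttler \cite{BJ} prove stability of isogeometric
    Taylor--Hood and subgrid methods with hierarchical splines, under
    assumptions on the hierarchical mesh.  This is the closest earlier result
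    for continuous pressures.  It includes smooth splines, which we do not
    treat.  Our theorem is for Lagrange elements, and it allows a cell to have
    no neighbor of its own size or degree.
  \item
    Thatcher \cite{Thatcher} and Boffi, Cavallini, Gardini, and Gastaldi
    \cite{BCGG} study the enrichment of the pressure by constants, which
    restores mass conservation on each cell.  On tetrahedra the lowest order
    enriched pair can be unstable \cite{DST}.  Theorem~\ref{thm:main} shows
    that on octrees of bounded index it is stable for every $k\geq2$.  The
    enrichment needs no separate argument, because Isaac's test function uses
    only tangential derivatives.
  \item
    Feischl \cite{Feischl} derives the quasi-orthogonality needed for optimal
    adaptive convergence from uniform inf-sup stability on nested spaces.
    Theorem~\ref{thm:main} supplies that stability for refinement with hanging
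    nodes.  A proof of optimal rates would also require the corresponding
    properties of an error estimator, which we have not examined.
\end{itemize}

\end{document}
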